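# Optimal-size representations of equilibria in limited-perception games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Rinard compress an approximate equilibrium of an $m\times n$ limited-perception game to a table of $m+1$ payoff matrices and responses, with no bound on their precision. We show that no table is needed. Every such game has an $\varepsilon$-equilibrium that can be decoded, using at most $m$ best-response computations, from $2(m-1)\log_2(1/\varepsilon)+O(m\log m)$ bits. The leading term is optimal, including its constant. For three or more players with $n\ge3$ actions each, the optimal length is $\Theta(\varepsilon^{-(n-2)/2})$. Finding the two-player representation is $\mathsf{PPAD}^{\mathsf{NP}}$-complete, which improves the previous $\mathsf{PSPACE}$ bound. We also show that exact equilibria, which had been claimed to exist always, can fail to exist.

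## 1. Model and results

### 1.1 The model

We follow Jia and Rinard [JR]. There are $N$ players with finite action sets. Let $U$ be the space of payoff tensors, extended multilinearly to mixed strategies. A *perception function* $\alpha:U\times\{1,2,\dots,\infty\}\to U$ satisfies:

- $\alpha(\alpha(u,c),c')=\alpha(u,\min\{c,c'\})$;
- $\alpha(u,\infty)=u$;
- for each $v$, the set of $u$ with $\alpha(u,c)=v$ for some $c$ is bounded.

A player of capability $c$ who perceives $v$ evaluates a mixed profile $\sigma$ by
$$P(v,c;\sigma)=\inf\{u(\sigma):\alpha(u,c)=v\}.$$

An *instance* consists of $\alpha$, true payoffs $u_1,\dots,u_N$, and capabilities $c_1\le\dots\le c_N$. Player $j$ has actual *type* $t_j^*=\alpha(u_j,c_j)$. The types of $j$ that player $i$ considers possible are
$$T_i^j=\{\alpha(u,c_j):\alpha(u,c_i)=\alpha(u_j,c_i)\}.$$
We have $t_j^*\in T_i^j\subseteq T^j:=T_1^j$, and $T_i^j=\{t_j^*\}$ if $c_i\ge c_j$. Type sets may be infinite.

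A point is *$\varepsilon$-optimal* for a function if its value is within $\varepsilon$ of the maximum. A profile of maps $R_j$ from $T^j$ to mixed strategies is an *$\varepsilon$-equilibrium* if, for all $i$ and $t\in T^i$, the strategy $R_i(t)$ is $\varepsilon$-optimal for
$$f_{i,t}(\sigma)=\inf\big\{P\big(t,c_i;\sigma,(R_j(t_j))_{j\ne i}\big):t_j\in T_i^j\text{ for }j\neq i\big\}.$$

We rescale so that, for each $j$, all tensors $u$ with $\alpha(u,c_1)=\alpha(u_j,c_1)$ have entries in one interval of length $1$. Then $P(t,c_j;\cdot)$ is concave and $1$-Lipschitz in each player's strategy separately, for the norm $\|\cdot\|=\frac12\|\cdot\|_1$. Throughout, $0<\varepsilon\le1$, and $\Delta_k$ is the simplex of distributions on $k$ actions.

For two players with $m\ge2$ and $n$ actions, write
$$d=m-1,\qquad T=T^2,\qquad h=P(t_1^*,c_1;\cdot),\qquad g_t=P(t,c_2;\cdot).$$
An $\varepsilon$-equilibrium is then a pair $(x,Y)$, with $x\in\Delta_m$ and $Y:T\to\Delta_n$, such that each $Y(t)$ is $\varepsilon$-optimal for $g_t(x,\cdot)$ and $x$ is $\varepsilon$-optimal for
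$$f_Y(x')=\inf_{t\in T}h(x',Y(t)).$$
In the zero-sum variant of [JR], $h$ also depends on $t$.

### 1.2 Previous results

To our knowledge, the best previous results are those of [JR], whose model is related to the robust games of Aghassi and Bertsimas [AB].

1. **Representation** [JR, Theorem 2]. For two players and any $\delta>0$, an $\varepsilon$-equilibrium can be converted to an $(\varepsilon+\delta)$-equilibrium described by $x$, a threshold, and $m+1$ types with their responses. All other types solve a convex program. The description has $\Theta(m^2n)$ real numbers. Its bit length is not bounded, because the stored types must be named exactly. No lower bound or many-player version is given.
2. **Complexity** [JR, §3.2 and Appendix C]. Verifying an equilibrium is $\mathsf{NP}$-hard. For finite, efficiently enumerable $T$, an approximate equilibrium can be found in $\mathsf{PSPACE}$.
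3. **Existence** [JR, Appendix B]. Exact equilibria are claimed to exist always. This claim supplies the equilibrium that item 1 compresses.

### 1.3 New results

**Theorem 1 (two players).** Fix a two-player instance and any deterministic best-response rule for player 2. There is an $\varepsilon$-equilibrium $(x,Y_x)$ such that:

- $x$ lies in a set of at most $(52d/\varepsilon^2)^d$ rational points that depends only on $m$ and $\varepsilon$;
- $Y_x(t)$ is computed from $x$ with at most $m$ best-response computations for type $t$.

The equilibrium is therefore described by at most
$$2d\log_2(1/\varepsilon)+d\log_2(52d)+1$$
bits, independently of $T$ and $n$. The same holds for the zero-sum variant.

For lower bounds we formalize the scenario of [JR], in which a trusted oracle communicates an equilibrium to the players.

A *query* $(v,c)$ returns $\alpha(v,c)$ and the entire function $P(\alpha(v,c),c;\cdot)$. Player $i$'s *decoder* receives a message, the capabilities, $i$'s perception of the other players' payoffs, and a type $t\in T^i$. It outputs $R_i(t)$. It is deterministic and makes finitely many queries on every input, but is otherwise computationally unrestricted.

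A *$B$-bit scheme* is a tuple of decoders such that, for every instance of the given dimensions, some message in $\{0,1\}^B$ yields an $\varepsilon$-equilibrium. Theorem 1, with lexicographic tie-breaking, gives a scheme using at most one query per decoder.

**Theorem 2 (optimality).** There is an absolute constant $C$ such that every scheme for $m\times2^m$ games uses at least $2d\log_2(1/\varepsilon)-Cd$ bits. This holds even when $|T|\le3$.

**Theorem 3 (no exact equilibrium).** There is a $2\times2$ masked-payoff game [JR, Example 1] with no exact equilibrium.

Thus the existence claim in item 3 is false. None of our proofs uses it.

**Theorem 4 (many players).** Consider $N$ players with $n\ge2$ actions each.

(a) For instances with at most two distinct capabilities, $O(Nn\log(Nn/\varepsilon))$ bits suffice.

(b) For arbitrary capabilities and fixed $N,n\ge3$, the optimal length is $\Theta(\varepsilon^{-(n-2)/2})$ as $\varepsilon\to0$. Already with three distinct capabilities, at least $(3200n\varepsilon)^{-(n-2)/2}$ bits are needed whenever $\varepsilon\le1/(3200n)$.

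Call a family of two-player instances *succinct* if $m$, $n$ and the bit length of types are polynomially bounded, and the following take polynomial time: testing membership in $T$, evaluating $h$ to any requested number of bits, and computing a best response of a type to a rational strategy.

The class $\mathsf{PPAD}^{\mathsf{NP}}$ consists of the search problems that reduce in polynomial time to End-of-Line with SAT gates allowed in its circuits. All such problems can be solved in polynomial time with a $\Sigma_2^p$ oracle.

**Theorem 5 (complexity).** For every succinct family, with $\varepsilon$ given in binary, finding the strategy $x$ of Theorem 1 is in $\mathsf{PPAD}^{\mathsf{NP}}$. There is a succinct family of $3\times8$ games, with $\alpha$ and $P$ computable in polynomial time, for which finding player 1's strategy in any $\varepsilon$-equilibrium is $\mathsf{PPAD}^{\mathsf{NP}}$-hard.

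Theorem 1 selects its own equilibrium, whereas [JR] preserve player 1's strategy in a given one. Section 7 improves that form of their theorem too.

**Sources of ideas.** Interpolating best responses over a triangulation goes back to Kakutani [Ka], and our rounding is Freudenthal's triangulation [F]. Our schemes resemble the coordination protocols of Cummings et al. [CLRRW], who use regularization to make a rounded broadcast vector determine each agent's response. The spherical packing in Section 5 is the classical one for convex sets [D, B]. Section 6 uses Krentel's encoding of oracle answers as a maximum [Kr].

## 2. The two-player upper bound

Let $X$ be a product of simplices, of total dimension $D$. Describe $x\in X$ by the proper partial sums $s_1(x),\dots,s_D(x)$ of its factors. For a single simplex, $s_k(x)=x_1+\dots+x_k$. Put
$$\rho(x,x')=\sum_{k=1}^D|s_k(x)-s_k(x')|.$$
The $\|\cdot\|$-distance in each factor is at most $\rho(x,x')$.

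Let $G_q$ be the set of points of $X$ whose coordinates are multiples of $1/q$. For $\omega\in[0,1)$, let $r_q(x,\omega)\in G_q$ be the point with partial sums $\lfloor qs_k(x)+\omega\rfloor/q$. Then
$$\rho(x,r_q(x,\omega))\le D/q.\tag{1}$$
For an arbitrary map $b$ from $G_q$ to a simplex, define
$$I_qb(x)=\int_0^1b(r_q(x,\omega))\,d\omega .$$

**Lemma 6.**

(i) $I_qb(x)$ is a convex combination of the values of $b$ at no more than $D+1$ points. For rational $x$, the points and weights are computable in polynomial time.

(ii) $\|I_qb(x)-I_qb(x')\|\le q\,\rho(x,x')$.

(iii) Suppose $\psi(x,\sigma)$ is concave in $\sigma$ and $\Lambda$-Lipschitz in $x$ for $\rho$. If each $b(v)$ is $\eta$-optimal for $\psi(v,\cdot)$, then $I_qb(x)$ is $(\eta+2\Lambda D/q)$-optimal for $\psi(x,\cdot)$.

*Proof.* (i) Each of the $D$ floors jumps at most once as $\omega$ runs through $[0,1)$. Sorting the jump locations gives the points and weights.

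(ii) The $k$-th floors for $x$ and $x'$ differ on a set of $\omega$ of measure at most $q|s_k(x)-s_k(x')|$. Outside the union of these sets the integrands agree, and a simplex has diameter at most $1$.

(iii) By (1), every $b(r_q(x,\omega))$ is $(\eta+2\Lambda D/q)$-optimal for $\psi(x,\cdot)$. By concavity, so is their average. ∎

The constant in (ii) does not depend on $b$. Hence the interpolated responses of all types are equicontinuous, however many types there are.

**Proof of Theorem 1.** We allow $h=h_t$ to depend on the type, which covers the zero-sum variant. Take $X=\Delta_m$, $q=\lceil2d/\varepsilon\rceil$ and $Q=2q^2$. Let $b_t(v)$ be the chosen best response of type $t$ to $v$, and define
$$Y_x(t)=I_qb_t(x).$$
By Lemma 6, for every $x$ and $t$, the strategy $Y_x(t)$ takes at most $m$ best-response computations and is $\varepsilon$-optimal for $g_t(x,\cdot)$. It remains to choose $x$.

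Put
$$\Phi(x,x')=\inf_{t\in T}h_t(x',Y_x(t)),\qquad \operatorname{reg}(x)=\max_{x'}\Phi(x,x')-\Phi(x,x).$$
The function $\Phi$ is concave and $1$-Lipschitz in $x'$. By Lemma 6(ii), it is $q$-Lipschitz in $x$ for $\rho$. Therefore $\operatorname{reg}$ is $(2q+1)$-Lipschitz for $\rho$. By (1), every $\bar x$ satisfies
$$\operatorname{reg}(r_Q(\bar x,0))\le\operatorname{reg}(\bar x)+\frac{(2q+1)d}{2q^2}\le\operatorname{reg}(\bar x)+\frac{3\varepsilon}4.\tag{2}$$

The correspondence $x\mapsto\arg\max\Phi(x,\cdot)$ on $\Delta_m$ has a closed graph and nonempty convex values. Kakutani's theorem gives $\bar x$ with $\operatorname{reg}(\bar x)=0$. By (2), the point $x=r_Q(\bar x,0)\in G_Q$ makes $(x,Y_x)$ an $\varepsilon$-equilibrium.

Finally, $q\le3d/\varepsilon$, so $Q+d\le19d^2/\varepsilon^2$ and
$$|G_Q|=\binom{Q+d}{d}\le\Big(\frac{e(Q+d)}d\Big)^d\le\Big(\frac{52d}{\varepsilon^2}\Big)^d.\qquad\blacksquare$$

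If the best-response rule is only $\eta$-accurate, the same proof gives an $(\varepsilon+\eta)$-equilibrium. Such a rule is a special case of the convex program used in [JR].

## 3. Exact equilibria need not exist

**Proof of Theorem 3.** In a masked-payoff game, $\alpha(\cdot,c)$ keeps the $c$ entries of largest absolute value and sets the others to zero. As suggested in [JR], ties favour the smallest indices. Take $c_1=3$, $c_2=4$ and
$$u_1=\begin{pmatrix}-1&1\\0&0\end{pmatrix},\qquad u_2=\begin{pmatrix}0&-1\\-1&1\end{pmatrix}.$$
The only matrix perceived as $u_1$ at capability $3$ is $u_1$ itself. The types of player 2 are the matrices
$$\begin{pmatrix}t&-1\\-1&1\end{pmatrix},\qquad -1<t<1,$$
and each knows its payoffs exactly. The endpoints $t=\pm1$ are excluded by the tie-breaking rule.

Suppose player 1 plays the top row with probability $p$ and all types best respond. For type $t$, the payoff of the left column minus that of the right column is $p(t+3)-2$.

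- If $p\le\frac12$, every type strictly prefers the right column. Then $f_Y(p')=p'$, whose only maximizer is $1$.
- If $p>\frac12$, types near $1$ strictly prefer the left column. Then $f_Y(p')=-p'$, whose only maximizer is $0$.

In neither case is $p$ optimal. ∎

The proof in [JR, Appendix B] treats the set of all response functions as compact in the supremum norm. This fails when the domain is infinite.

## 4. The two-player lower bound

### 4.1 Building instances

This construction is also used in Sections 5 and 6.

Suppose player $j$ has finite capability $c_j\ge2$. We want to give this player finitely many types, where type $t$ has payoff $\min_{u\in C_t}u(\cdot)$ for a finite nonempty set $C_t\subset U$.

A *shift* adds one constant to all entries of all tensors in $C_t$. It changes no incentives, and all but finitely many shifts move $C_t$ off any given finite set. So we can make the sets $C_t$ disjoint from one another and from the tensors used for other players.

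Choose representatives $\bar u_t\in C_t$ and a *base type* $\mathsf o$. For $u\in C_t$, put
$$\alpha(u,c)=\begin{cases}\bar u_{\mathsf o}&c<c_j,\\ \bar u_t&c=c_j,\\ u&c>c_j.\end{cases}$$
Let $\alpha$ fix every tensor that lies in no such set, including the payoffs of players of capability $1$. Set $u_j=\bar u_{\mathsf o}$. The three axioms hold. The set $T_i^j$ consists of all the representatives whenever $c_i<c_j$, and $P(\bar u_t,c_j;\cdot)=\min_{u\in C_t}u(\cdot)$.

All our unshifted entries lie in $[-30,30]$. We shift base types by amounts in $[-101,-100]$ and other types by amounts in $[0,1]$. This gives the following hiding property.

> **(H)** Adding a non-base type $t$ does not change the answer to any query $(v,c)$ with $v\notin C_t$.

Indeed, $\alpha(v,c)$ is unchanged. Its preimage under $\alpha(\cdot,c)$ changes only if $\alpha(v,c)=\bar u_{\mathsf o}$ and $c<c_j$. In that case the added tensors are entrywise larger than $\bar u_{\mathsf o}$, so the infimum is unchanged.

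Dividing all payoffs by $200$ normalizes the instance. We work with the undivided payoffs and accuracy $\zeta=200\varepsilon$.

**Cube games.** Take $c_1=1$ and $c_2=2$. Player 1's payoff is the $m\times2^m$ matrix $A$ whose columns are the vertices of $[-6,6]^m$. A mixed strategy $y$ thus selects an arbitrary vector $s=Ay\in[-6,6]^m$, and player 1 receives $\langle x,s\rangle$.

Any minimum of finitely many bi-affine functions of $(x,s)$ can serve as a type's payoff. A type *tracks* an affine map $\tau:\Delta_m\to[-6,6]^m$ if its payoff is $-\|s-\tau(x)\|_\infty$. Its $\zeta$-optimal responses satisfy $\|s-\tau(x)\|_\infty\le\zeta$. The base type always tracks the constant vector $(6,\dots,6)$.

### 4.2 Proof of Theorem 2

We construct games in which player 1 must learn one $d$-dimensional parameter and a type of player 2 must learn another. Write $\hat x$ for the first $d$ coordinates of $x$. Choose
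$$\theta\in\Big[\frac1{4d},\frac1{3d}\Big]^d,\qquad w\in\Big[\frac12,\frac34\Big]^d,$$
and put
$$\mu=\frac{\langle w,\theta\rangle}{1-\langle w,\theta\rangle}\in\Big[\frac17,\frac13\Big],\qquad \nu=\frac w\mu\in\Big[\frac32,\frac{21}4\Big]^d.$$
Then $\langle\nu,\theta\rangle=1/(1+\mu)$. Consider the cube game with two types besides the base type:

- Type $\mathsf a$ has payoff $-\langle\hat s,\hat x-\theta\rangle-3\operatorname{dist}_\infty(s,Z)$, where $Z=[-1,0]^d\times\{0\}$. It depends only on $\theta$.
- Type $\mathsf b$ tracks the constant vector $(\nu,0)-\mathbf 1$.

Given the response $s$ of $\mathsf a$, let $(-z,0)$ be the coordinatewise nearest point of $Z$, so that $z\in[0,1]^d$.

**Claim.** In every $\zeta$-equilibrium, $\|\hat x-\theta\|_1\le20\zeta$ and $\|z-w\|_1\le C_0d\zeta$, where $C_0$ is an absolute constant.

*Proof.* Since $\|\hat x-\theta\|_1\le2$, replacing $s$ by $(-z,0)$ raises the payoff of $\mathsf a$ by at least $\operatorname{dist}_\infty(s,Z)$. So this distance is at most $\zeta$, and $(-z,0)$ is also $\zeta$-optimal. Comparing $z$ with $w+\frac14\operatorname{sign}(\hat x-\theta)\in[0,1]^d$ gives
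$$\tfrac14\|\hat x-\theta\|_1\le\langle z-w,\hat x-\theta\rangle+\zeta.\tag{3}$$

The function $f_Y$ is uniformly within $\zeta$ of
$$\varphi(x')=\min\{-\langle z,\hat x'\rangle,\ \langle\nu,\hat x'\rangle-1\},$$
so $x$ is $3\zeta$-optimal for $\varphi$. Let $\lambda=\min_kz_k/\nu_k\in[0,1]$, attained at index $k$. The feasible point $\hat x'=e_k/(\nu_k(1+\lambda))$ has $\varphi(x')=-\lambda/(1+\lambda)$. Therefore
$$\langle z,\hat x\rangle\le\frac\lambda{1+\lambda}+3\zeta,\qquad \langle\nu,\hat x\rangle\ge\frac1{1+\lambda}-3\zeta.\tag{4}$$

The vector $z-\lambda\nu$ is nonnegative. Put $J=\langle z-\lambda\nu,\theta\rangle\ge0$. Using $w=\mu\nu$ and (4),
$$\begin{aligned}
\langle z-w,\hat x-\theta\rangle&=\langle z,\hat x\rangle-\mu\langle\nu,\hat x\rangle-J-\frac{\lambda-\mu}{1+\mu}\\
&\le\frac{\lambda-\mu}{1+\lambda}-\frac{\lambda-\mu}{1+\mu}-J+4\zeta\\
&=-\frac{(\lambda-\mu)^2}{(1+\lambda)(1+\mu)}-J+4\zeta .
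\end{aligned}$$
Together with (3), this gives $\|\hat x-\theta\|_1\le20\zeta$ and $J\le5\zeta$.

It follows that $\langle\nu,\hat x\rangle$ is within $105\zeta$ of $1/(1+\mu)$. The second inequality of (4) then gives $\lambda\ge\mu-O(\zeta)$.

If $\lambda>\mu$, then $\lambda\ge1/7$. The first inequality of (4) and $\lambda\nu\le z$ give $\langle\nu,\hat x\rangle\le1/(1+\lambda)+21\zeta$, and hence $\lambda\le\mu+O(\zeta)$.

So $|\lambda-\mu|=O(\zeta)$, with an absolute constant. Since every $\theta_k\ge1/(4d)$,
$$\|z-w\|_1\le4dJ+|\lambda-\mu|\,\|\nu\|_1=O(d\zeta).\qquad\square$$

Now fix a $B$-bit scheme. We choose the shifts in two steps.

1. Run player 1's decoder on all messages, in the instance that has only the base type. Finitely many tensors are queried. For each $\theta$, shift $C_{\mathsf a}$ to avoid them.
2. For each $\theta$, run player 2's decoder with type $\mathsf a$ on all messages, in the instance with types $\mathsf o,\mathsf a$. For each $w$, shift $C_{\mathsf b}$ to avoid the tensors queried in these runs and in step 1.

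By (H), all these runs are unchanged in the three-type instance with parameters $(\theta,w)$. So the decoded $x$ depends only on the message, and the decoded $z$ depends only on the message and $\theta$.

Take a maximal set $\Theta$ of values of $\theta$ with pairwise $\ell_1$-distances greater than $40\zeta$. Take a maximal set $\mathcal W$ of values of $w$ with pairwise $\ell_1$-distances greater than $2C_0d\zeta$. By the Claim, one message serves at most one $\theta\in\Theta$, and for that $\theta$ at most one $w\in\mathcal W$. Hence $2^B\ge|\Theta||\mathcal W|$.

By maximality, balls of the stated radii cover the two parameter boxes, whose volumes are $(12d)^{-d}$ and $4^{-d}$. An $\ell_1$-ball of radius $R$ has volume $(2R)^d/d!\le(2eR/d)^d$. So $|\Theta|,|\mathcal W|\ge(c/\varepsilon)^d$ for an absolute constant $c>0$, and $B\ge2d\log_2(c/\varepsilon)$. ∎

## 5. Many players: proof of Theorem 4

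### 5.1 Upper bounds

We use Bronshtein's theorem [B]: for $k\ge2$, the nonempty compact convex subsets of a fixed ball in $\mathbb R^k$ have a $\delta$-net in Hausdorff distance whose size has logarithm $O_k(\delta^{-(k-1)/2})$.

Let $X=\Delta_n^N$, $D=N(n-1)$, $\delta=\varepsilon/(10N)$ and $q=\lceil D/\delta\rceil$. Fix a finite $\delta$-net $\mathcal K$ in the space of nonempty compact convex subsets of $\Delta_n$, for the Hausdorff distance induced by $\|\cdot\|$. For $n\ge3$ we can take $\log|\mathcal K|=O_n(\delta^{-(n-2)/2})$.

Suppose there are $L$ distinct capabilities. Let $\ell(i)\in\{1,\dots,L\}$ be the rank of $c_i$ among them, counted from the highest. Let $H_i=\{j:c_j>c_i\}$.

We define response functions $R_i^x$, for all $x\in X$, by induction on $\ell(i)$. Each map $x\mapsto R_i^x(t)$ will be $q^{\ell(i)}$-Lipschitz for $\rho$.

For $j\in H_i$, let $K_{ij}(x)$ be the closed convex hull of $R_j^x(T_i^j)$. For $t\in T^i$, put
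$$\psi_{i,t}(x,\sigma)=\inf\big\{P(t,c_i;\sigma,\sigma_{-i}):\ \sigma_j\in K_{ij}(x)\text{ for }j\in H_i,\ \ \sigma_j=x_j\text{ for all other }j\ne i\big\}.$$
Since $P$ is continuous and separately concave, the infimum is unchanged if each $K_{ij}(x)$ is replaced by $R_j^x(T_i^j)$. The function $\psi_{i,t}$ is concave in $\sigma$. By induction, it is $Nq^{\ell(i)-1}$-Lipschitz in $x$.

For $v\in G_{q^{\ell(i)}}$, replace each $K_{ij}(v)$ in $\psi_{i,t}(v,\cdot)$ by a nearest member $\widehat K_{ij}(v)$ of $\mathcal K$, chosen independently of $t$. Let $b_{i,t}(v)$ be the lexicographically first maximizer of the resulting function. It is $2N\delta$-optimal for $\psi_{i,t}(v,\cdot)$. Define
$$R_i^x(t)=I_{q^{\ell(i)}}b_{i,t}(x).$$
Lemma 6(ii) gives the required Lipschitz bound. By Lemma 6(iii), $R_i^x(t)$ is $4N\delta$-optimal for $\psi_{i,t}(x,\cdot)$.

By Brouwer's theorem, the map $x\mapsto(R_j^x(t_j^*))_j$ has a fixed point $\bar x$. Put $x=r_{q^{L+1}}(\bar x,0)$. Then, for all $j$,
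$$\|R_j^x(t_j^*)-x_j\|\le(q^L+1)D/q^{L+1}\le2\delta .$$

Each player $j$ of lowest capability has a single type, and we let that player play $x_j$. Every other player uses $R_j^x$. For this profile, $f_{i,t}$ is uniformly within $2N\delta$ of $\psi_{i,t}(x,\cdot)$. So no type can gain more than $4N\delta+4N\delta+2\delta\le\varepsilon$ by deviating.

The message contains $x$, which costs $O(LNn\log(Nn/\varepsilon))$ bits. For each player $i$ with $1<\ell(i)<L$, it also contains the sets $\widehat K_{ij}(v)$ at the at most $D+1$ grid points $v$ given by Lemma 6(i). These points do not depend on $t$. Players with $\ell(i)=1$ have $H_i=\emptyset$ and need no sets.

A decoder recovers its strategy by at most $D+1$ concave maximizations, using only the query $(t,c_i)$.

If $L\le2$, no sets are sent, which proves (a). In general at most $N^2(D+1)$ members of $\mathcal K$ are sent, which proves the upper bound in (b).

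### 5.2 Lower bound

Let $\zeta=200\varepsilon$ and $\gamma=8n\zeta\le\frac12$. Choose a maximal set $E$ of Euclidean unit vectors in $\{e\in\mathbb R^n:\sum_ke_k=0\}$ with pairwise inner products at most $1-\gamma$.

The balls of radius $\sqrt{2\gamma}$ around $E$ cover a unit sphere of dimension $n-2$. Projecting this sphere onto the unit ball of $\mathbb R^{n-2}$ and comparing volumes gives
$$|E|\ge(2\gamma)^{-(n-2)/2}=(3200n\varepsilon)^{-(n-2)/2}.$$

For each $E'\subseteq E$, build an instance as in Section 4.1:

- The first $N-2$ players have capability $1$ and constant payoffs.
- Player $N$ has capability $3$. Its base type has payoff $-\|\sigma_N-\mathbf 1/n\|_1$. For each $e\in E'$, it has a type with payoff $-\|\sigma_N-(\mathbf 1+e)/n\|_1$. Note that $(\mathbf 1+e)/n\in\Delta_n$.
- Player $N-1$ has capability $2$, a base type with constant payoff, and one type for each $e\in E$. That type receives $-\langle e,\sigma_N\rangle$ from its first action and $-(1/n-4\zeta)$ from every other action.

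In a $\zeta$-equilibrium, each type of player $N$ plays within $\ell_1$-distance $\zeta$ of its target. So the maximum of $\langle e,\sigma_N\rangle$ over these responses is at least $1/n-\zeta$ if $e\in E'$. Otherwise it is at most $(1-\gamma)/n+\zeta=1/n-7\zeta$.

Type $e$ of player $N-1$ therefore plays its first action with probability at most $\frac13$ if $e\in E'$, and at least $\frac23$ otherwise. Hence $R_{N-1}$ determines $E'$.

Run player $N-1$'s decoder on all messages and all types, in the instance with $E'=\emptyset$. Shift player $N$'s non-base types to avoid the finitely many queried tensors. By (H), the decoded $R_{N-1}$ depends only on the message. Different sets $E'$ therefore need different messages, and $B\ge|E|$. ∎

## 6. Complexity: proof of Theorem 5

We use two published results. Both reductions treat the given circuits as black boxes, so they remain valid when SAT gates are allowed.

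- **Brouwer** [P]. Finding an approximate fixed point of a polynomial-time computable Lipschitz self-map of a simplex is in $\mathsf{PPAD}$. The accuracy and the Lipschitz constant are given in binary.
- **2D-Sperner** [CD]. Let $\Gamma=\{z\in\mathbb Z_{\ge0}^3:z_1+z_2+z_3=M\}$, with $M$ in binary. Two points are adjacent if they differ by some $e_i-e_j$ with $i\ne j$. Given a circuit $\chi:\Gamma\to\{1,2,3\}$ with $z_{\chi(z)}>0$ for all $z$, finding three pairwise adjacent points with distinct colours is $\mathsf{PPAD}$-hard.

### 6.1 Membership

Use the notation of Section 2 and put $\eta=\varepsilon/12$. For rational $v,x'$, the value $\Phi(v,x')$ is a minimum, over an efficiently recognizable set of strings, of efficiently approximable numbers. Binary search with an $\mathsf{NP}$ oracle therefore evaluates it to any requested number of bits.

The function $\Phi(v,\cdot)$ is concave and Lipschitz. So the ellipsoid method with an evaluation oracle [GLS, §4.3] computes an $\eta$-optimal point $a(v)\in\Delta_m$, in deterministic polynomial time with an $\mathsf{NP}$ oracle.

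Let $F=I_{q'}a$, where $q'=\lceil2qd/\eta\rceil$. By Lemma 6:

- $F$ is computable in polynomial time with an $\mathsf{NP}$ oracle;
- its Lipschitz constant has polynomial bit length;
- $F(x)$ is $2\eta$-optimal for $\Phi(x,\cdot)$.

Finding a rational $\bar x$ with $\|F(\bar x)-\bar x\|\le\eta$ is therefore in $\mathsf{PPAD}^{\mathsf{NP}}$. Such a point has $\operatorname{reg}(\bar x)\le3\eta=\varepsilon/4$. By (2), $r_Q(\bar x,0)$ is a solution.

### 6.2 Hardness

Let $\chi$ be a Sperner circuit with $p$ SAT gates, in topological order. Colours and coordinates are read modulo $3$.

**Transcripts.** A *transcript* $\pi$ consists of a point $z\in\Gamma$, a string $a\in\{0,1\}^p$ of claimed oracle answers, and a satisfying assignment for each query claimed satisfiable. Each query is computed from the earlier claimed answers. Transcripts can be recognized in polynomial time. Let $\chi_\pi\in\{1,2,3\}$ be the circuit's output under the claimed answers.

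Read $a$ as an integer, with the first gate most significant. Among transcripts for $z$, the true answer string is the largest, because the first wrong claim in a transcript can only be a false "no".

**The game.** Put $W=2^{p+3}$, $\gamma=1/(3WM^2)$ and $\zeta=\gamma/10$. Define the affine functions
$$\beta_\pi(x)=W\big(\|Mx\|_2^2-\|Mx-z\|_2^2\big)+2a,\qquad \beta_{\pi,k}(x)=\beta_\pi(x)+\mathbf 1[\chi_\pi=k+1].$$
On $\Delta_3$ we have $|\beta_{\pi,k}|\le1/\gamma$. Take the cube game with $m=3$ that has, for every transcript $\pi$ and every $k$, a type tracking
$$\tau(x)=e_k-\big(x_k+\gamma\beta_{\pi,k}(x)\big)\mathbf 1\in[-2,2]^3.$$

Each type is given by at most six matrices, whose entries are integer multiples of $\gamma$. Encode the pairs $(\pi,k)$ by integers $1\le\iota<2^r$, with $r$ polynomial, and shift the corresponding type by $\gamma\iota2^{-r}$. Shift the base type by $-100$.

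The residue modulo $\gamma$ of any entry now identifies the only set $C_t$ to which a matrix can belong. So the sets $C_t$ are disjoint, and $\alpha$, $P$ and membership in $T$ are computable in polynomial time. Best responses are linear programs. Hence the family is succinct.

**Decoding an equilibrium.** Let $(x,Y)$ be any $\zeta$-equilibrium. Put
$$\Psi=\max_\pi\beta_\pi(x),\qquad\Psi_k=\max_\pi\beta_{\pi,k}(x),$$
so that $\max_k\Psi_k=\Psi+1$. The function $f_Y$ is uniformly within $\zeta$ of
$$\varphi(x')=\min_k\,(x_k'-x_k-\gamma\Psi_k).$$
Thus $x$ is $3\zeta$-optimal for $\varphi$, and $\varphi(x)=-\gamma(\Psi+1)$.

**Claim.** If $Mx_k\ge\frac14$, then some $z\in\Gamma$ has $\chi(z)=k+1$ and $\|z-Mx\|_\infty\le\frac34$.

*Proof.* Suppose $\Psi_k\le\Psi$. Move mass $2\gamma/3\le x_k$ from coordinate $k$ equally to the other two coordinates. This raises $\varphi$ by at least $\gamma/3>3\zeta$, a contradiction. Hence $\Psi_k>\Psi$.

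Let $\pi$, with point $z$, maximize $\beta_{\pi,k}(x)$. Since $\Psi_k>\Psi$, we have $\chi_\pi=k+1$. The claimed answers of $\pi$ are the true ones, since otherwise the true transcript for $z$ would gain at least $2$ and lose at most $1$. So $\chi(z)=k+1$.

The terms $2a+\mathbf 1[\cdot]$ lie in $[0,W/4]$, and every point of $\Gamma$ has a transcript. Therefore
$$\|z'-Mx\|_2^2\ge\|z-Mx\|_2^2-\tfrac14\qquad\text{for all }z'\in\Gamma.\tag{5}$$
Let $\xi=z-Mx$, and suppose $\xi\ne0$. Let $\xi_i$ and $\xi_j$ be its largest and smallest coordinates. Then $\xi_i>0$, so $z'=z-e_i+e_j$ lies in $\Gamma$. Applying (5) gives $\xi_i-\xi_j\le\frac98$. The three coordinates of $\xi$ sum to zero, so $\|\xi\|_\infty\le\frac23\cdot\frac98=\frac34$. □

The point given by the Claim has $z_{k+1}\ge1$, by the Sperner condition. So $Mx_{k+1}\ge\frac14$. Starting from a coordinate with $x_k\ge\frac13$, we can therefore apply the Claim to all three coordinates in turn.

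All three colours thus occur among the points of $\Gamma$ within $\ell_\infty$-distance $\frac34$ of $Mx$. Any two such points differ by at most $1$ in each coordinate, so they are adjacent. There are consequently exactly three of them, and they form a trichromatic triangle. They can be computed from $x$ without an oracle. ∎

## 7. Preserving a given strategy

Suppose player 1's strategy in a given equilibrium must be preserved, as in [JR, Theorem 2]. Then $m$ stored responses suffice, and the stored types can be replaced by prime fingerprints as in [FKS]. Their cost is logarithmic, rather than linear, in the length of a type's name.

**Proposition 7.** Let $(x,Y)$ be an $\varepsilon$-equilibrium of a general-sum two-player instance whose types are named by $r$-bit integers. Let $\delta>0$. There is an $(\varepsilon+\delta)$-equilibrium $(x,Y')$ described by $x$, the number $f_Y(x)$, at most $m$ mixed strategies, and $O(m\log(mr))$ further bits. Here $\varepsilon=0$ is allowed.

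*Proof.* Let $V=\max f_Y$. The compact convex sets $\{x':h(x',Y(t))\ge V+\delta\}$, for $t\in T$, have empty intersection. By Helly's theorem in dimension $m-1$, this already holds for some distinct $t_1,\dots,t_k$ with $k\le m$.

The product of the differences $|t_i-t_j|$, for $i<j$, is less than $2^{m^2r}$. So one of the first $m^2r$ primes, say $p$, does not divide it. Store $p$, the distinct residues $t_i\bmod p$, and the strategies $Y(t_i)$.

Set $Y'(t)=Y(t_i)$ if $t\equiv t_i\pmod p$ and $Y(t_i)$ is $\varepsilon$-optimal for $g_t(x,\cdot)$. Otherwise, as in [JR], let $Y'(t)$ be any $\varepsilon$-optimal $y$ with $h(x,y)\ge f_Y(x)$. This convex program is feasible, since $Y(t)$ solves it.

Every type is then $\varepsilon$-optimal, and $f_{Y'}(x)\ge f_Y(x)\ge V-\varepsilon$. Also $Y'(t_i)=Y(t_i)$ for all $i$, so $\max f_{Y'}\le V+\delta$. ∎

## 8. What remains open

Theorems 1 and 2 differ by an additive $O(m\log m)$ bits, independent of $\varepsilon$, and Theorem 2 uses $2^m$ actions for player 2. The hardness proof in Theorem 5 uses exponentially small $\varepsilon$. We do not determine the complexity at constant accuracy.
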